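\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{R\'enyi--Wehrl entropies of a spin with an arbitrary fiducial vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Husimi function of a spin depends on the state and on the fiducial vector
whose rotations probe it. The Lieb--Wehrl bounds assume that the fiducial
vector is coherent. We drop this assumption and minimize the R\'enyi--Wehrl
entropies over both vectors. For every spin $j$, and for the index $q=2$ and
all real $q\ge3$, the minimum is attained by a pair of coherent states. The
only other minimizers occur at $j=1$. For all sufficiently large $j$ we prove
the same for every $q\ge1$, which includes the Wehrl entropy. These results
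are spin analogues of Lieb's inequalities for ambiguity functions.
\end{abstract}
\maketitle

\section{Introduction}

The localization of a quantum state is always measured against some family of
reference states. The Wehrl entropy \cite{wehrl} and its R\'enyi
generalizations use the orbit of one fiducial vector under a symmetry group
\cite{perelomov}, and so avoid the choice of a basis. The choice of the
fiducial vector remains. One normally takes a vector of highest weight, and
it is natural to ask whether another vector could produce a more strongly
localized Husimi function.

For the usual choice the minimal entropies are known. Lieb proved that Glauber
coherent states minimize the Wehrl entropy and conjectured the same for spins
\cite{lieb78}. The spin inequality for the R\'enyi indices $q=2,3,\dots$ is due
to Schupp \cite{schupp} and to Gnutzmann and \.Zyczkowski \cite{gz}, who
conjectured it for all $q>0$ and for other groups. Sugita \cite{sugita} treated
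integer indices for compact semisimple groups. Lieb and Solovej settled all
concave functionals for $SU(2)$ and for symmetric representations of $SU(d)$
\cite{ls14,ls16}, and the minimizers were determined in \cite{frank,knot,nrt}.
Zhang \cite{zhang} has recently covered all $q>0$ and all compact connected
semisimple groups. In each of these results one of the two vectors is
coherent, and the proofs depend on this.

For the Heisenberg group more is true. Lieb \cite{lieb90} showed that Gaussians
remain optimal when both vectors vary. We study this problem for a spin $j$.
The inequality in question is
\begin{equation}\label{eq:main}
 \int_{SU(2)}|\langle\phi|g|\psi\rangle|^{2q}\,dg\le\frac1{2qj+1}
 \qquad\text{for all unit vectors }\phi,\psi .
\end{equation}
We prove it, with all cases of equality, for every $j$ if $q=2$ or $q\ge3$
(Theorem~\ref{thm:all}). The main theorem of \cite{gz} is the case of coherent
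$\phi$ and integer $q$. For all but finitely many $j$ we prove it for every
$q\ge1$, together with the sharp bound on the Wehrl entropy
(Theorem~\ref{thm:large}). We know of no earlier sharp result for general $j$
in which both vectors are free.

Section~\ref{sec:def} contains the definitions and a conjecture. In
section~\ref{sec:spin} we obtain the case $q=2$ from an inequality for the
total spin of product states, and then raise the index.
Section~\ref{sec:large} deals with large spins, and section~\ref{sec:end}
lists what remains open. Two auxiliary results are proved in the appendices.

\section{Generalized R\'enyi--Wehrl entropies}\label{sec:def}

\subsection{Definition of the entropies}

Put $n=2j\ge1$ and $N=n+1$. The spin-$j$ space $V_j$ has the basis
$e_k=|m=j-k\rangle$, $0\le k\le n$. States are unit vectors up to a phase.
The \emph{coherent states} are the rotations of $e_0$, and we call the
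rotations of any $e_k$ \emph{axial states}. With the normalized Haar measure
$dg$ we set
\[
 F_{\phi\psi}(g)=\langle\phi|g|\psi\rangle,\qquad
 M_q(\phi,\psi)=\int|F_{\phi\psi}|^{2q}\,dg,\qquad F_{kl}=F_{e_ke_l}.
\]
Then $|F_{\phi\psi}(g^{-1})|^2$ is the Husimi function of $\psi$ for the
fiducial vector $\phi$, and $M_1=1/N$ by Schur's lemma. The R\'enyi--Wehrl
entropies are
\[
 S^{(q)}(\phi,\psi)=\frac{\log(NM_q)}{1-q},\qquad
 S^{(1)}(\phi,\psi)=-N\int|F_{\phi\psi}|^2\log|F_{\phi\psi}|^2\,dg .
\]
They are nonincreasing in $q$, symmetric in $\phi,\psi$, and invariant under
separate rotations of the two vectors.

If $\beta$ is the middle Euler angle of $g$, then $t=\cos^2(\beta/2)$ is
uniformly distributed on $[0,1]$ and $|F_{0k}|^2=\binom nk t^{n-k}(1-t)^k$.
Two coherent states thus give $M_q=1/(qn+1)$ and
\[
 S^{(q)}_{\rm coh}=\frac1{q-1}\log\frac{qn+1}{n+1},\qquad
 S^{(1)}_{\rm coh}=\frac n{n+1}.
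\]
For integer $k$ we have $M_k(\phi,\psi)=\Tr\rho_k(\phi)\rho_k(\psi)$, where
$\rho_k(\psi)=\int(|g\psi\rangle\langle g\psi|)^{\otimes k}dg$. Hence
\begin{equation}\label{eq:cs}
 M_k(\phi,\psi)^2\le M_k(\phi,\phi)\,M_k(\psi,\psi).
\end{equation}

\subsection{The Lieb--Wehrl conjecture for two vectors}

\begin{conj}\label{conj}
For every $j$, every $q\ge1$ and all states $\phi,\psi\in V_j$ one has
$S^{(q)}(\phi,\psi)\ge S^{(q)}_{\rm coh}$.
\end{conj}

For $q>1$ this is \eqref{eq:main}. Unlike the statement for one vector, it does
not extend to all compact groups. In the vector representation of $SO(d)$ two
real vectors give $M_2=3/(d(d+2))$, and two highest weight vectors give
$2/((d-1)(d+2))$. The first number is larger if $d\ge4$. Spin one is the
borderline case: there $F_{11}=\cos\beta$, so two rotations of $|m=0\rangle$
give equality in \eqref{eq:main} for every $q$.

\section{R\'enyi--Wehrl entropies for arbitrary spin}\label{sec:spin}

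\subsection{The total spin of a product state}

Let $\Pi_J$, $0\le J\le n$, project $V_j\otimes V_j$ onto total spin $J$, and
let $\Theta$ be time reversal. For two states put
\[
 p_J=\|\Pi_J(\phi\otimes\psi)\|^2,\qquad
 \tilde p_l=\|\Pi_l(\phi\otimes\Theta\psi)\|^2 .
\]

\begin{lemma}\label{lem:spin}
For $0\le J\le n$,
\begin{equation}\label{eq:D}
 D_J:=\sum_{K>J}p_K-\frac{n-J}{2J+1}\,p_J\ \ge\ 0 .
\end{equation}
If $D_J=0$ for some $1\le J\le n-1$, then $\tilde p_l=0$ for all
$1\le l\le n-1$.
\end{lemma}

Applied successively for $J=0,\dots,n-1$, the lemma gives
$p_n\ge\binom{2n}{n}^{-1}$. It therefore refines Bombieri's inequality
\cite{bbem} for two binary forms of equal degree.

\begin{proof}
We start from the standard recoupling identity (cf.\ \cite{breuer}), with the
$6j$ symbol written as a Racah polynomial:
\begin{equation}\label{eq:racah}
 \frac{p_J}{2J+1}=\frac1N\sum_{l=0}^n(-1)^{n+J+l}\,r_J(l)\,\tilde p_l,\qquad
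 r_J(l)=\sum_{i=0}^J\frac{(-J)_i(J+1)_i(-l)_i(l+1)_i}{i!^2\,(-n)_i(n+2)_i}.
\end{equation}
To fix the signs we recall its derivation. Let $T_{JM}$ be orthonormal tensor
operators of rank $J$ and $Z_J=\sum_MT_{JM}^\dagger\otimes T_{JM}$. Then
$p_J=\sum_M|\langle\phi|T_{JM}|\Theta\psi\rangle|^2$ is the expectation in
$\phi\otimes\Theta\psi$ of $Z_J$ times the swap. The swap equals $(-1)^{n-l}$
on spin $l$. The $Z_J$ arise by orthogonalizing the powers of
$\vec J_1\cdot\vec J_2$, and $Z_J=(-1)^J(2J+1)/N$ on the singlet. On spin $l$
this value is multiplied by $r_J(l)$, because the $r_J$ are the orthogonal
polynomials in $l(l+1)$ for the weight $2l+1$, with $r_J(0)=1$
\cite[\S9.2]{kls}.

For a polynomial $R$ write $\widehat R(J)=\int_0^1R(y)P_J(2y-1)\,dy$, where
$P_J$ is the Legendre polynomial. In terms of Jacobi polynomials define
\[
 R_l(y)=y^lP^{(0,2l+1)}_{n-l}(2y-1),\qquad
 Q_l(y)=y^lP^{(1,2l+1)}_{n-1-l}(2y-1),\qquad Q_n=0 .
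\]
Rodrigues' formula and integration by parts give
\[
 \int_0^1y^iR_l(y)\,dy=\frac{(-1)^{n-l}}N\,\frac{(-l)_i(l+1)_i}{(-n)_i(n+2)_i},
 \qquad 0\le i\le n .
\]
Since $P_J(2y-1)=(-1)^J\sum_i(-J)_i(J+1)_i\,y^i/i!^2$, equation
\eqref{eq:racah} becomes
\begin{equation}\label{eq:cross}
 p_J=(2J+1)\sum_l\tilde p_l\,\widehat R_l(J).
\end{equation}

The monomial $R=y^s$ has $\widehat R(J)=s!^2/((s-J)!\,(s+J+1)!)$, which is zero
for $J>s$. By telescoping,
$\sum_{K>J}(2K+1)\widehat R(K)=(s-J)\widehat R(J)$. So for any polynomial $R$
this sum equals $\widehat{yR'}(J)$. From
\[
 R_l(y)=\sum_{s=l}^n\frac{(-1)^{n-s}(n+s+1)!}{(n-s)!\,(s-l)!\,(s+l+1)!}\,y^s
\]
one reads off $yR_l'-nR_l=(n+l+1)Q_l$. Therefore
\[
 D_J=\sum_{l<n}(n+l+1)\,\tilde p_l\,\widehat Q_l(J).
\]
In Appendix~\ref{app:pos} we show that $\widehat Q_l(J)\ge0$, with strict
inequality for $1\le J,l\le n-1$. Both claims follow.
\end{proof}

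\subsection{Moments at critical points}

The next lemma uses the vanishing of the second variation along rotations.
Variations in the directions of the group are also the basis of Zhang's proof
\cite{zhang}, which is related to an argument of Frank and Lieb \cite{fl}. The
Casimir identity used in \cite{zhang} requires a coherent fiducial vector. We
replace it by a trace over all directions.

\begin{lemma}\label{lem:crit}
Let $q\ge2$ and let the state $\psi$ be a critical point of
$M_q(\phi,\cdot)$. Then $M_q\le\frac q{q+1}M_{q-1}$. If $\psi$ is not axial,
then
\[
 M_q\le\frac{q(2q-1)}{2q^2+2q-1}\,M_{q-1}.
\]
\end{lemma}

\begin{proof}
Write $F=F_{\phi\psi}$. For $\eta\perp\psi$, the quadratic term in
$M_q(\phi,\psi+\eta)/(1+\|\eta\|^2)^q$ is $q\,(B(\eta)-M_q\|\eta\|^2)$, where
\[
 B(\eta)=A(\eta)+2(q-1)\int|F|^{2q-4}(\re\bar FF_{\phi\eta})^2dg,\qquad
 A(\eta)=\int|F|^{2q-2}|F_{\phi\eta}|^2dg .
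\]
We have $A\le B\le(2q-1)A$ and $B(\eta)+B(i\eta)=2qA(\eta)$. The sum of
$|F_{\phi\eta}|^2$ over an orthonormal basis of $\psi^\perp$ is $1-|F|^2$. So the
trace of $B$, as a real quadratic form on $\psi^\perp$, is
\[
 \Tr B=2q\,(M_{q-1}-M_q).
\]
Let $E\subset\psi^\perp$ be the real tangent space to the orbit of the state
$\psi$. The moment is constant on the orbit and $\psi$ is critical, so
$B(\eta)=M_q\|\eta\|^2$ on $E$. As $\dim E\ge2$ we get $\Tr B\ge2M_q$, which is
the first claim.

If $\psi$ is not axial, then $\dim E=3$. The symplectic form is degenerate on a
space of odd dimension, so some unit vector $\eta\in E$ has $i\eta$ orthogonal
to $E$ in the real scalar product. Since
$B(i\eta)\ge A(\eta)\ge B(\eta)/(2q-1)$, we obtain
$\Tr B\ge(3+\frac1{2q-1})M_q$. This is the second claim.
\end{proof}

\subsection{Axial states}

Let $e_a=|m\rangle$ and $b=n-a$. After a rotation we may assume $a\le b$. Let
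$c(a,b,J)$ be the square of the $3j$ symbol with spins $a,b,J$ and vanishing
magnetic numbers. Regge symmetry gives $p_J=(2J+1)c(a,b,J)$ for
$e_a\otimes e_a$. These numbers are also the coefficients in
$P_aP_b=\sum_Jp_JP_J$; see \cite{vmk} for these facts and for the explicit
form of $c$. By Schur orthogonality $M_2(e_a,e_a)=\sum_Jp_J^2/(2J+1)$, so
\begin{equation}\label{eq:leg}
 M_2(e_a,e_a)=\int_0^1P_a(x)^2P_b(x)^2\,dx .
\end{equation}

\begin{lemma}\label{lem:axial}
If $n\ge3$ and $1\le a\le n-1$, then $(kn+1)M_k(e_a,e_a)\le24/25$ for all
integers $k\ge3$.
\end{lemma}

\begin{proof}
The rotations about the $z$ axis fix the state $e_a$ and no nonzero tangent
vector at it. So $e_a$ is a critical point, and iterating
Lemma~\ref{lem:crit} gives
\[
 (kn+1)M_k\le\frac{3(kn+1)}{k+1}M_2\le3nM_2 .
\]
Suppose $b\ge3$. With $\alpha_i=4^{-i}\binom{2i}i$, put
\[
 \epsilon_i=(2b+1)\int_0^1P_{2i}P_b^2\,dx=(2b+1)c(b,b,2i)
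 =\frac{(2b+1)\,\alpha_i^2\alpha_{b-i}}{(2b+2i+1)\,\alpha_{b+i}} .
\]
Each factor in
\[
 \frac{\epsilon_{i+1}}{\epsilon_i}=\Bigl(\frac{2i+1}{2i+2}\Bigr)^2\,
 \frac{2b-2i}{2b-2i-1}\;\frac{2b+2i+2}{2b+2i+3}
\]
increases with $i$, so $\epsilon_i\le\max(\epsilon_1,\epsilon_b)$ for
$1\le i\le b$. Both $\epsilon_1$ and $\epsilon_b$ decrease with $b$, and at
$b=3$ they are $4/15$ and $100/429$. Hence $\epsilon_i\le4/15$. Now $P_a^2$ is
a convex combination of $P_0,P_2,\dots,P_{2a}$ in which $P_0$ has weight
$1/(2a+1)$. By \eqref{eq:leg},
\[
 3nM_2\le\frac{a+b}{2b+1}\cdot\frac{15+8a}{5(2a+1)} .
\]
The right side decreases with $b$. At $b=3$ it is below $0.89$ for $a=1,2$. At
$b=a\ge3$ it is at most $24/25$, because $8a^2-27a+12\ge0$.

Two cases remain. For $(a,b)=(1,2)$, equation \eqref{eq:leg} gives
$3nM_2=33/35$. For $(a,b)=(2,2)$ we have $F_{22}=P_2(\cos\beta)$, and
$-\frac12\le P_2(x)\le x^3$ on $[0,1]$. Thus
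$(4k+1)M_k\le(4k+1)(\frac1{6k+1}+4^{-k})\le\frac{13}{19}+\frac{13}{64}<0.89$.
\end{proof}

\subsection{The conjecture for $q=2$ and $q\ge3$}

\begin{theorem}\label{thm:all}
Let $j\ge1/2$, and let $q=2$ or $q\ge3$. Then
$S^{(q)}(\phi,\psi)\ge S^{(q)}_{\rm coh}$ for all states $\phi,\psi\in V_j$.
Equality holds if and only if both states are coherent, or $j=1$ and both are
rotations of $|m=0\rangle$.
\end{theorem}

\begin{proof}
We have seen that these pairs give equality. For $n=1$ every state is coherent,
so let $n\ge2$.

\emph{The index $q=2$.} Let $p_J(\psi)$ and $D_J(\psi)$ refer to
$\psi\otimes\psi$. Schur orthogonality gives
$M_2=\sum_Jp_J(\phi)p_J(\psi)/(2J+1)$. Expanding
$1=\sum_{J,K}p_J(\phi)p_K(\psi)$ we find
\begin{equation}\label{eq:deficit}
 1-(2n+1)M_2(\phi,\psi)=\sum_J\bigl[p_J(\phi)D_J(\psi)+p_J(\psi)D_J(\phi)\bigr].
\end{equation}
By Lemma~\ref{lem:spin} this is nonnegative.

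Suppose it vanishes. Then \eqref{eq:cs} is an equality, so
$p_J(\phi)=p_J(\psi)=:p_J$, and $p_JD_J=0$ for all $J$. Note that $p_J=0$ for odd
$n-J$, that $\tilde p_0=1/N$, and that
\begin{equation}\label{eq:casimir}
 \sum_JJ(J+1)p_J=2j(j+1)+2|\langle\vec J\,\rangle|^2 .
\end{equation}
If $p_n=1$, then $|\langle\vec J\,\rangle|=j$ and both states are coherent.

If $p_J>0$ for some $1\le J\le n-1$, then $n\ge3$. Lemma~\ref{lem:spin} leaves
only $\tilde p_0=1/N$ and $\tilde p_n=n/N$. By \eqref{eq:cross}, the condition
$p_{n-1}=0$ then reads $\binom{2n}n=n(n+1)$, which is false for $n\ge3$.

In the remaining case $p_0>0$ and $p_0+p_n=1$. Now $D_0=0$ gives $p_0=1/N$.
As $p_0=|\langle\psi|\Theta\psi\rangle|^2/N$, both states are invariant under
time reversal and have $\langle\vec J\,\rangle=0$. Equation
\eqref{eq:casimir} becomes $n^2=n(n+2)/2$. So $j=1$, and the invariant states
are the rotations of $|m=0\rangle$.

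\emph{Interpolation.} Suppose that a pair satisfies $(xn+1)M_x\le\kappa$ at
$x=k$ and at $x=k+1$. Then
\begin{equation}\label{eq:interp}
 (xn+1)M_x\le\kappa\,e^{\delta_k}\quad\text{for }k\le x\le k+1,\qquad
 \delta_k=\tfrac18\log^2(1+1/k).
\end{equation}
Indeed, by H\"older's inequality the loss is at most the ratio of a weighted
arithmetic mean of $kn+1$ and $(k+1)n+1$ to the corresponding geometric mean.
Hoeffding's lemma bounds this ratio by $e^{\delta_k}$.

\emph{Indices $q\ge3$.} We treat the integers first, by induction, and then the
other values. In both cases we know, by \eqref{eq:interp} if necessary, that
$((q-1)n+1)M_{q-1}\le e^{\delta_k}$ for all pairs, with
$k=\lfloor q-1\rfloor\ge2$. Let $(\phi,\psi)$ maximize $M_q$, so that
$(qn+1)M_q\ge1$.

If one of the states is not axial, then Lemma~\ref{lem:crit} and
$\frac{qn+1}{(q-1)n+1}\le\frac q{q-1}$ give
\[
 (qn+1)M_q\le(1-\tau)e^{\delta_k}\le e^{\delta_k-\tau},\qquad
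 \tau=\frac{q^2-3q+1}{2q^3-3q+1}.
\]
For $3\le q\le19$ we have $\tau\ge1/46>\delta_2\ge\delta_k$, since
\[
 46(q^2-3q+1)-(2q^3-3q+1)=(q-3)(40q-2q^2-15)\ge0 .
\]
For $q\ge19$ we have $\tau\ge1/(3q)>1/(8(q-2)^2)\ge\delta_k$. Either bound
contradicts $(qn+1)M_q\ge1$. So both states are axial.

Let $n\ge3$ and suppose that one of them is not coherent. By
Lemma~\ref{lem:axial}, \eqref{eq:cs} and \eqref{eq:interp} we would have
$(qn+1)M_q\le\sqrt{24/25}\,e^{\delta_3}<1$. For $n=2$ only the pair
$(e_0,e_1)$ has to be excluded. It has $|F|^2\le1/2$, so
$M_q\le2^{1-q}/3<1/(2q+1)$.
\end{proof}

By convexity the inequality extends to $\Tr(\sigma g\rho g^{-1})$ with
arbitrary density matrices $\rho,\sigma$. It thus covers mixed states and all
covariant measurements. The dual Wehrl entropy of \cite{gz} is
\[
 -\frac Nn\int(1-|F|^2)\log(1-|F|^2)\,dg
 =\frac1n\Bigl(1-\sum_{k\ge2}\frac{NM_k}{k(k-1)}\Bigr),
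\]
so it is minimized exactly by the pairs listed in Theorem~\ref{thm:all}.

\section{Large spins}\label{sec:large}

We now consider sequences of pairs $(\phi_n,\psi_n)$ with $n\to\infty$, and
write $F_n$ for their matrix coefficients. The norms $\|\cdot\|_p$ refer to the
measure $N\,dg$. Since $|F_{\phi\psi}|\le\|\phi\|\|\psi\|=\|F_{\phi\psi}\|_2$,
\begin{equation}\label{eq:triv}
 \|F_{\phi\psi}\|_p\le\|\phi\|\,\|\psi\|\qquad(p\ge2)
\end{equation}
for arbitrary vectors.

\subsection{Pairs close to coherent states}

\begin{lemma}\label{lem:local}
Let $q_n\in[1,3]$ converge to $q$. Suppose that the distances of $\phi_n$ and
$\psi_n$ from the coherent states tend to zero and are never both zero. Then
$S^{(q_n)}(\phi_n,\psi_n)>S^{(q_n)}_{\rm coh}$ for large $n$.
\end{lemma}

\begin{proof}
Let $\Phi(u)=(u^{q_n}-u)/(q_n-1)$, or $u\log u$ if $q_n=1$. We have to show that
$\Delta=N\int[\Phi(|F_n|^2)-\Phi(t^n)]\,dg$ is negative. The function
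$\Psi=(u\Phi')'$ is increasing. It equals $(q_n^2u^{q_n-1}-1)/(q_n-1)$, or
$2+\log u$.

Rotate both states so that $e_0$ is a closest coherent state. Their
coefficients $\phi_k,\psi_k$ then satisfy $\phi_1=\psi_1=0$. Put
$s=1-|\phi_0\psi_0|^2$, so that $s>0$ and $s\to0$. For fixed $g$ consider
\[
 P(w)=\sum_{k,l}\bar\phi_k\psi_lF_{kl}(g)\,w^{k+l}.
\]
On the unit circle $|P(e^{-i\theta})|=|F_n(e^{i\theta J_z}ge^{i\theta J_z})|$,
and $|P(0)|^2=(1-s)t^n$. In the unit disc $|P(w)-P(0)|\le2\sqrt s$ because $g$
is unitary, so $|P|^2\le U:=(t^{n/2}+2\sqrt s)^2$. The function
$\Phi(|P|^2)-\Psi(U)|P|^2$ has Laplacian $4|P'|^2(\Psi(|P|^2)-\Psi(U))\le0$. Its
mean over the circle is therefore at most its value at $0$. We integrate this
over $g$. The $F_{kl}$ are orthogonal for any weight depending only on $t$, so
\[
 \Delta\le N\!\int[\Phi((1-s)t^n)-\Phi(t^n)]\,dg
 +\!\!\sum_{(k,l)\ne(0,0)}\!\!|\phi_k\psi_l|^2\,N\!\int\Psi(U)|F_{kl}|^2dg .
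\]
The first term is $-s/(q_nn+1)+O(s^2)=o(s)$. The terms with $k,l\ge2$ have
total weight at most $s^2$, and $\Psi(U)$ is bounded above uniformly.

In the other terms one index is $0$ and the other is at least $2$. Their total
weight is $s+O(s^2)$. The beta densities $N|F_{0k}|^2=N|F_{k0}|^2$ decrease
stochastically in $k$, and $\Psi(U)$ increases with $t$. So the largest
integral is that with $k=2$. Putting $t=1-x/n$, Fatou's lemma gives
\[
 \limsup N\int\Psi(U)|F_{02}|^2dg
 \le\int_0^\infty\frac{q^2e^{-(q-1)x}-1}{q-1}\,\frac{x^2e^{-x}}2\,dx=-\frac1q ,
\]
where the first fraction is $2-x$ if $q=1$. Hence $\Delta\le-s/q+o(s)$.
\end{proof}

\subsection{The planar limit}

Let $\mathcal D(z)$ be the displacement operator of one oscillator mode. For
$f,h\in\ell^2$ put $V_{fh}(z)=\langle f|\mathcal D(z)|h\rangle$ and
$h_\theta=(e^{ik\theta}h_k)_{k\ge0}$. Integrals over $\mathbb C$ refer to
$d^2z/\pi$. For unit vectors $\int|V_{fh}|^2=1$, and Lieb \cite{lieb90} proved
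\begin{equation}\label{eq:lieb}
 \int|V_{fh}|^{2r}\le\frac1r\quad(r>1),\qquad
 -\int|V_{fh}|^2\log|V_{fh}|^2\ge1 .
\end{equation}
He also showed that equality in the first bound holds only for \emph{matched
Gaussians}, that is, Gaussian wave functions with the same quadratic
coefficient. The same is true for the second bound; a proof is included in
Appendix~\ref{app:eq}.

By passing to a subsequence we always arrange that the following limits exist.
First, the law of $|F_n|^2$ under the probability measure $N|F_n|^2dg$
converges weakly to a measure $\nu$ on $[0,1]$. Then
\[
 W(r):=\lim\|F_n\|_{2r}^{2r}=\int u^{r-1}d\nu(u)\qquad(r>1).
\]
Second, the coefficients converge at both poles:
$\langle e_k|\phi_n\rangle\to f^+_k$ and $\langle e_{n-k}|\phi_n\rangle\to f^-_k$.
The limits $h^\pm$ for $\psi_n$ are defined in the same way. Put
\[
 x_\pm=\|f^\pm\|^2,\quad y_\pm=\|h^\pm\|^2,\quad x=x_++x_-,\quad y=y_++y_- .
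\]
Finally let $W_*(r)=\limsup_{n\to\infty}\max_{\phi,\psi}NM_r(\phi,\psi)$, which
lies in $[1/r,1]$. The next two lemmas follow the missing mass method of
\cite{lieb83}.

\begin{lemma}\label{lem:split}
{\rm(a)} If $W(r)>0$ for some $r>1$, one can rotate $\phi_n$ and $\psi_n$ so that
$x,y>0$ along a subsequence.

{\rm(b)} For $r>1$ one has $W(r)\le W_*(r)\,(x^r+(1-x)^r)$, and likewise with
$y$.
\end{lemma}

\begin{proof}
Bernstein's inequality $\sin\vartheta\,P_b(\cos\vartheta)^2\le2/(\pi b)$ and
\eqref{eq:leg} give
\[
 \|F_{aa}\|_4^4\le\frac3\pi\int_0^\pi P_a(\cos\vartheta)^2d\vartheta
 \qquad(a\le n/2).
\]
The right side tends to zero as $a\to\infty$. Hence there is a function
$\omega(K)\to0$, independent of $n$, with $\|F_{ll}\|_4\le\omega(K)^2$ for
$K\le l\le n-K$.

Let $\phi'=\sum_{K\le l\le n-K}\phi'_le_l$ have norm at most one, and let
$\chi,\chi'$ be states. Average over $g\mapsto e^{i\theta J_z}g$, and use the
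Cauchy--Schwarz inequality, \eqref{eq:triv} and \eqref{eq:cs}. For every $k$
this yields
\begin{equation}\label{eq:dec}
 \|F_{e_k\chi}F_{\phi'\chi'}\|_2^2
 =\sum_l|\phi_l'|^2\|F_{e_k\chi}F_{e_l\chi'}\|_2^2
 \le\max_l\|F_{e_l\chi'}\|_4^2\le\omega(K)^2 .
\end{equation}

(a) We use a theorem of Blair and Sogge \cite[Corollary 1.2]{bs}, in dimension
three and for the exponent $3$. Consider normalized Laplace eigenfunctions
of frequency $\lambda\to\infty$ on a compact three-manifold. If their $L^2$
mass in $\lambda^{-1/2}$-tubes about unit geodesics tends to zero uniformly,
then their $L^3$ norms are $o(\lambda^{1/6})$.

The function $\sqrt NF_n$ is such an eigenfunction on $SU(2)=S^3$, with
$\lambda^2=n(n+2)$. As $\nu\ne\delta_0$ we have $W(3/2)>0$, so its $L^3(dg)$ norm
is of order $N^{1/6}$. Along a subsequence some tube thus carries a mass
bounded away from zero. Rotating $\phi_n$ and $\psi_n$, we move its axis into
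the diagonal subgroup. Now $|F_{00}|$ is the $n$-th power of the cosine of the
distance from this subgroup, and so is bounded below on the tube. Hence
$\liminf\|F_{00}F_n\|_2>0$. If $x=0$, then \eqref{eq:dec} would give
$\limsup\|F_{00}F_n\|_2\le\omega(K)$ for every $K$. So $x>0$, and $y>0$ by
symmetry.

(b) Let $K<K'$. Split $\phi_n=\phi^0+\phi^1+\phi'$ according as $\min(k,n-k)$
lies in $[0,K)$, $[K,K')$ or $[K',\infty)$. Put $A=F_{\phi^0\psi_n}$ and
$B=F_{\phi'\psi_n}$. By \eqref{eq:dec}, $\|AB\|_2\le2K\omega(K')$. With $p=2r$,
\[
 |A+B|^p\le|A|^p+|B|^p+C_p(|A|^{p-1}|B|+|A||B|^{p-1}).
\]
For $\gamma=\min(1,p-2)$ we have $|A|^{p-1}|B|\le|AB|^\gamma|A||B|^{1-\gamma}$.
By H\"older's inequality each mixed term has integral at most
$\|AB\|_2^\gamma$. Thus
\[
 \|A+B\|_p^p\le(W_*(r)+o(1))(\|\phi^0\|^p+\|\phi'\|^p)+2C_p(2K\omega(K'))^\gamma .
\]
Let $n$, $K'$ and $K$ tend to infinity in this order. The squared norms of
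$\phi^0,\phi^1,\phi'$ tend to $x,0,1-x$. The claim follows from
\eqref{eq:triv}.
\end{proof}

We call a smooth function $\Gamma$ on $[1,\infty)$ a \emph{loss factor} if
$\Gamma(1)=1$, $\Gamma'(1)<0$ and $\Gamma(r)<1$ for $r>1$. An example is
$x^r+(1-x)^r$ with $0<x<1$.

\begin{lemma}\label{lem:poles}
Let $x=y=1$. Then one of the following holds.

{\rm(a)} There is a loss factor $\Gamma$ with $rW(r)\le\Gamma(r)$ for all $r>1$.

{\rm(b)} After rotations, the coefficients of $\phi_n$ and $\psi_n$ converge in
$\ell^2$ to unit vectors $f$ and $h$, and
\begin{equation}\label{eq:planar}
 W(r)=\int_0^{2\pi}\frac{d\theta}{2\pi}\int|V_{fh_\theta}|^{2r}\qquad(r>1).
\end{equation}
In both cases $W(r)\le1/r$.
\end{lemma}

\begin{proof}
Let $p=2r$. Split each state into its parts with $k\le n/2$ and $k>n/2$. This
gives $F_n=F^{++}+F^{--}+F^{+-}+F^{-+}$. The parts converge in $\ell^2$ when
indexed from their poles. By \eqref{eq:triv} it suffices to verify the limit
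relations below for parts with a bounded number of coefficients.

Put $1-t=\varrho^2/n$. For fixed $k,l$, Wigner's explicit formula shows that
$\langle e_k|e^{-i\beta J_y}|e_l\rangle$ tends to
$\langle k|\mathcal D(\varrho)|l\rangle$ and is bounded by
$C(1+\varrho)^{k+l}e^{-\varrho^2/4}$. By dominated convergence,
$\|F^{++}\|_p^p$ tends to the right side of \eqref{eq:planar} for $f^+,h^+$. A
rotation by $\pi$ exchanges the poles. So (b) holds if each state has all its
mass at one pole, and in general \eqref{eq:lieb} gives
\[
 \limsup\|F^{\epsilon\epsilon'}\|_p^p\le(x_\epsilon y_{\epsilon'})^r/r
 \qquad(\epsilon,\epsilon'=\pm).
\]

The terms $F^{++},F^{--}$ concentrate at $t=1$ and the other two at $t=0$. Hence
\[
 \|F_n\|_p^p=\|F^{++}+F^{--}\|_p^p+\|F^{+-}+F^{-+}\|_p^p+o(1).
\]
The rotation $e^{i\chi J_z/n}$ multiplies the two parts of $\psi_n$ by
$e^{\pm i\chi/2}$, up to $o(1)$. By invariance of the Haar measure we may
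therefore insert any relative phase $e^{i\chi}$ in both sums. We use the
phases $\pm1$ and Clarkson's inequality
\[
 \|A+B\|_p^p+\|A-B\|_p^p\le2\bigl(\|A\|_p^{p'}+\|B\|_p^{p'}\bigr)^{p-1},
 \qquad p'=\frac p{p-1}.
\]
The result is
\[
 rW(r)\le\Gamma(r):=\sum_{\epsilon=\pm}
 \bigl[(x_+y_\epsilon)^{p'/2}+(x_-y_{-\epsilon})^{p'/2}\bigr]^{p-1}.
\]
Regard $X=(x_\pm)$ and $Y=(y_\pm)$ as distributions on $\mathbb Z_2$. Young's
convolution inequality gives $\Gamma(r)\le1$. For $r>1$ it is an equality only if
$X,Y$ are both point masses or both uniform. Moreover
$\Gamma'(1)=H(X)+H(Y)-2H(X*Y)$, with the Shannon entropy $H$. The bias of $X*Y$
is the product of the two biases, so $\Gamma'(1)<0$ outside the same two cases.

Point masses lead to (b). In the uniform case we average over all $\chi$
instead. The mean of $|A+e^{i\chi}B|^{2r}$ is at most $(|A|^2+|B|^2)^r$ times
the mean of $(1+\cos\chi)^r$. Together with Minkowski's inequality this gives
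\[
 rW(r)\le2\int_0^{2\pi}\Bigl(\frac{1+\cos\chi}2\Bigr)^r\frac{d\chi}{2\pi},
\]
which is again a loss factor.
\end{proof}

\subsection{The conjecture for large spins}

\begin{theorem}\label{thm:large}
There is a $j_0$ such that for all $j\ge j_0$, all $q\ge1$ and all states
$\phi,\psi\in V_j$ one has $S^{(q)}(\phi,\psi)\ge S^{(q)}_{\rm coh}$, with
equality only if both states are coherent. In particular, for $j\ge j_0$ the
Wehrl entropy is at least $2j/(2j+1)$ for every fiducial vector.
\end{theorem}

\begin{proof}
We first show that $W_*(r)=1/r$ for $r>1$. Take a sequence with $W(r)=W_*(r)$.
By Lemma~\ref{lem:split}(a) we may assume $x,y>0$. Part (b) then forces
$x=y=1$, and Lemma~\ref{lem:poles} gives $W_*(r)\le1/r$.

Suppose that the theorem is false. Then there are pairs $(\phi_n,\psi_n)$ with
$n\to\infty$, not both coherent, and indices $q_n$ with
$S^{(q_n)}(\phi_n,\psi_n)\le S^{(q_n)}_{\rm coh}$. Theorem~\ref{thm:all} shows
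that $q_n<3$, so we may assume $q_n\to q\in[1,3]$. Then $S^{(q_n)}_{\rm coh}$
tends to $\sigma=(\log q)/(q-1)$, with $\sigma=1$ for $q=1$. The entropies are
nonincreasing in the index, so
\begin{equation}\label{eq:low}
 W(r)\ge e^{-(r-1)\sigma}\qquad(r>q).
\end{equation}
This excludes any bound $rW(r)\le\Gamma(r)$ by a loss factor. For $q>1$ let $r$
decrease to $q$. For $q=1$ note that $re^{1-r}$ has derivative zero at $r=1$.
By Lemma~\ref{lem:split} we may thus assume $x=y=1$, and we are in case (b) of
Lemma~\ref{lem:poles}.

If $q>1$, then \eqref{eq:low} gives $W(q)\ge1/q$. If $q=1$, it gives
$(1-W(r))/(r-1)\le1$. By Fatou's lemma and \eqref{eq:planar}, the entropy of
$|V_{fh_\theta}|^2$ then has mean at most one. In both cases one of the bounds
\eqref{eq:lieb} is an equality for almost every $\theta$. So $f$ and $h_\theta$
are matched Gaussians for almost every $\theta$.

The squeezing parameter of $h_\theta$ is $e^{2i\theta}$ times that of $h$. It
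must therefore vanish, and $f,h$ are Glauber coherent states. These are
$\ell^2$ limits of spin coherent states. Thus $\phi_n$ and $\psi_n$ approach the
coherent states, which contradicts Lemma~\ref{lem:local}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have minimized the R\'enyi--Wehrl entropies of a spin over the state and the
fiducial vector together. Conjecture~\ref{conj} holds, and all minimizers are
known,
\begin{itemize}
\item[i)] for every spin, if $q=2$ or $q\ge3$;
\item[ii)] for every $q\ge1$, if $j\ge j_0$.
\end{itemize}
We have not proved the conjecture in full. For the finitely many spins
$1\le j<j_0$ the indices $1\le q<2$ and $2<q<3$ remain open, and the compactness
argument gives no value for $j_0$. Our results also say nothing about indices
$q<1$, for which the bound is known when the fiducial vector is coherent.

\appendix

\section{Positivity of the Legendre coefficients}\label{app:pos}

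We show that $\widehat Q_l(J)\ge0$, with strict inequality for
$1\le J,l\le n-1$. This is an inequality of the type studied by Askey and
Gasper \cite{ag}. We use the classical method of restricting a positive
definite spherical function. Put $k=n-1-l\ge0$.

The unit quaternions form a copy of $SU(2)$, with characters $\chi_l$. They act
on $S^7\subset\mathbb H^2$ by left multiplication. Let $\mathcal H$ be the
spin-$l$ isotypic part of the spherical harmonics of degree $2k+2l$. Let
$\mathcal H_0$ be its subspace fixed by the complex phases $e^{i\theta}$.

We first exhibit elements of $\mathcal H_0$. Write $x_i=z_i+w_i\mathbf j$ with
complex $z_i,w_i$. For any $c\in\mathbb C$ the vectors
\[
 \xi=(z_1+w_1,\ \bar z_1-\bar w_1),\qquad \eta=(z_2+cw_2,\ c\bar z_2-\bar w_2)
\]
transform under the same spin-$\frac12$ representation. The gradients of their
four entries have vanishing bilinear products, so all polynomials in these
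entries are harmonic. Hence
$Y_c=(\xi_1\xi_2)^l(\xi_1\eta_2-\xi_2\eta_1)^k$ is a nonzero element of
$\mathcal H_0$.

Let $h=x_1\bar x_1'+x_2\bar x_2'$. The reproducing kernel of all harmonics of
degree $2k+2l$ is a function of $\re h$. Projecting onto spin $l$ shows that the
kernel of $\mathcal H$ is a function of $y=|h|^2$ times $\chi_l(h/|h|)$. For
$x'=(1,0)$ it is a spherical harmonic in $x$. Its radial factor is therefore
$y^l$ times a polynomial of degree at most $k$, which is orthogonal to all
lower degrees for the weight $y^{2l}\cdot y(1-y)$. So the kernel is
$C\,Q_l(y)\chi_l(h/|h|)$, and $C>0$ because $\mathcal H\ne0$.

The kernel of $\mathcal H_0$ is the average of this expression over
$h\mapsto e^{i\theta}h$. Restrict it to $w=w'=0$. Then $h$ is complex, and
$\chi_l(e^{i\theta})$ has mean one since $l$ is an integer. For an orthonormal
basis $(Y^{(i)})$ of $\mathcal H_0$ we obtain
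\[
 C\,Q_l\bigl(|\langle z'|z\rangle|^2\bigr)=\sum_iY^{(i)}(z)\overline{Y^{(i)}(z')},
 \qquad z,z'\in S^3\subset\mathbb C^2 .
\]
Both sides are kernels on the Bloch sphere. The left side acts on harmonics of
degree $J$ as the scalar $C\widehat Q_l(J)$. So $\widehat Q_l(J)\ge0$, and the
inequality is strict if the restriction of some element of $\mathcal H_0$ has a
component of degree $J$.

The restriction of $Y_c$ is $|z_1|^{2l}(cz_1\bar z_2-\bar z_1z_2)^k$. Expanding
in $c$ gives the functions $(1+v)^l(1-v^2)^{k/2}e^{iM\varphi}$ with
$M=k,k-2,\dots$, where $v$ is the cosine of the polar angle. For $0\le M\le J$
the component of degree $J$ is a nonzero multiple of
\[
 \int_{-1}^1(1+v)^l(1-v^2)^{(k+M)/2}\,\frac{d^MP_J}{dv^M}\,dv .
\]
Let $l\ge1$ and $1\le J\le k+l$. If $J\ge k$, take $M=k$. By Rodrigues' formula
the integral is a nonzero multiple of $\int(1+v)^{l+k-J}(1-v^2)^Jdv>0$. If $J<k$,
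take $M=J$ or $M=J-1$, according to parity. The derivative is then a nonzero
multiple of $1$ or of $v$, and again the integral does not vanish.

\section{Equality in the planar entropy bound}\label{app:eq}

Let $V=V_{fh}$ with unit vectors $f,h$, and suppose that $u=|V|^2$ has entropy
one. We show that $f,h$ are matched Gaussians. We claim no novelty for this
statement. The proof combines the usual doubling of variables with the
self-duality of products of ambiguity functions \cite{sussman}.

Put $G_w(z)=V(w+z)V(w-z)$. This function is even, continuous, bounded and
integrable. Passing to the centre of mass and relative modes of $f\otimes f$ and
$h\otimes h$ gives $G_w(z)=\Tr X_w\mathcal D(\sqrt2z)$, with a trace class
operator $X_w$ on the relative mode. The parity $\mathcal P$ of this mode is the
swap, so $\mathcal PX_w=X_w$. The identity
\[
 \int\mathcal D(z)\,e^{\zeta\bar z-\bar\zeta z}\,\frac{d^2z}\pi
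 =2\mathcal D(2\zeta)\mathcal P
\]
now shows that $G_w$ is its own symplectic Fourier transform.

By the Hirschman--Beckner inequality \cite{beckner}, the normalized density
proportional to $|G_w|^2$ has entropy at least $1-\log2$. For integrable
functions with integrable transform, equality in that inequality holds only for
translated and modulated multiples of $e^{-A(z)}$, with $A$ a real positive
definite quadratic form \cite{op}.

Let $Z_1,Z_2$ be independent with density $u$. The variables $w=(Z_1+Z_2)/2$ and
$z=(Z_1-Z_2)/2$ have the joint density $4|G_w(z)|^2$, with entropy $2-2\log2$. By
the entropy power inequality, $w$ has entropy at least $1-\log2$. The chain rule
then forces the conditional entropy of $z$ to be $1-\log2$ for almost every $w$
with $G_w\ne0$.

For these $w$ evenness gives $G_w=G_w(0)e^{-A}$, and self-duality gives
$\int e^{-A}=1$. Hence $\int|G_w|^2=u(w)^2/2$, which also holds if $G_w=0$.
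Integrating over $w$ yields $\int u^2=1/2$. This is equality in the first bound
of \eqref{eq:lieb} with $r=2$, so $f,h$ are matched Gaussians.

\end{document}
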